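\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\def\qedbox{$\Box$}
\def\P{{\bf P}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\C{{\bf C}}
\def\F{{\bf F}}
\def\G{{\bf G}}
\def\cH{{\cal H}}
\def\fa{\mathfrak{a}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{The Chow Ring and Cohomology of $BPGL_n$\\ for Squarefree $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In this paper we determine the Chow ring and the integral cohomology
ring of the classifying space of $PGL_n$ for every squarefree integer
$n$. For arbitrary $n$ we determine both rings after inverting the
primes whose square divides $n$. The elements of these rings are the
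characteristic classes of Azumaya algebras of degree $n$.

The Chow ring of a classifying space was defined by Totaro
(\cite{To1}), and computing it for $PGL_n$ is a long-standing problem.
Pandharipande (\cite{Pa}) treated $n=2$, Vezzosi (\cite{Ve}) found
generators for $n=3$, and Vistoli (\cite{Vi}) computed the Chow ring
and the cohomology for every odd prime $n$. We know of no computation
in the literature of the Chow ring for a composite $n$, although Gu
(\cite{G2}) has constructed torsion classes in it. More is known about
cohomology. Kono and Mimura (\cite{KM}) and Toda (\cite{Toda})
computed the mod 2 cohomology for $n \equiv 2 \pmod 4$, and Fan
(\cite{F1}) the integral cohomology for $n=4$. For general $n$ there
are calculations in a bounded range of degrees (\cite{AW}, \cite{G1},
\cite{GZZZ}), and Crowley and Gu (\cite{CG}) have studied the
restriction to a maximal torus.

Our answer extends Vistoli's, and like his it is expressed in terms of
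the ring $S$ of integral Weyl group invariants. We prove that for
squarefree $n$,
$$A^*_{PGL_n} \simeq S[\rho_p : p \mid n]\,/\,(\fa_p \rho_p : p \mid n).$$
There is one generator $\rho_p$, of degree $p+1$, for each prime factor
of $n$, and the ideal $\fa_p \subset S$ is the kernel of an explicit
substitution. The quotient $S/\fa_p$ turns out to be a polynomial ring
over $\F_p$ in $n/p$ variables, so we obtain a closed formula for the
torsion in every degree. The cycle map identifies the Chow ring with
the even cohomology, and the odd cohomology is generated as a module by
classes of degree 3. It follows that Adams' conjecture on the detection
of mod $p$ cohomology by elementary abelian subgroups holds for $PU(n)$
whenever $p^2 \nmid n$.

The proof reduces to the case where $n$ is prime, which we use as input.
Write $n=pm$ and let $L \subset PGL_n$ be the Levi subgroup with $m$
blocks of size $p$. We compute the cohomology of $BL$ by the
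stratification method of \cite{Ve} and \cite{MV}, applied to the linear
maps from one block to another. The maps of rank strictly between $0$
and $p$ contribute no torsion, so each new block simply adjoins a
polynomial variable to the torsion. If $p \nmid m$, an explicit
monomial in these variables has degree prime to $p$ on the flag variety
associated to $L$. This lets us pass from $L$ to $PGL_n$. The last
step fails when $p^2 \mid n$, and we obtain no description of the two
rings at such primes.

\tableofcontents

\section{Definitions and basic properties}
\subsection{Conventions and Notation}
The ground field is $\C$. If a linear algebraic group $G$ acts on a
smooth variety $X$, then $A^*_G(X)$ is the equivariant Chow ring of
\cite{EG}, and $H^*_G(X)$ is equivariant cohomology with integer
coefficients. We omit $X$ when it is a point. For a closed invariant
subset $Z \subset X$, we write $A_*^G(Z)$ for its equivariant Chow
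groups and $H^*_{G,Z}(X)$ for cohomology with supports in $Z$.

In any bounded range of degrees these groups are computed on
$(X \times U)/G$, where $U$ is a suitable open subset of a
representation (\cite{To1}, \cite[Section 2]{EG}). Therefore homotopy
invariance, excision, proper pushforward and Chern classes are
available, and they are compatible with the cycle map
$cl: A^i_G(X) \rightarrow H^{2i}_G(X)$. If $K \subset G$ is the
semidirect product of a unipotent normal subgroup and a subgroup $M$,
then $A^*_G(G/K \times X) = A^*_M(X)$, and likewise in cohomology.

The groups $H^i_G$ are finitely generated. If $G$ is connected
reductive with maximal torus $T$ and Weyl group $W$, then
$H^*_G \otimes \Q = (H^*_T)^W \otimes \Q$ by a theorem of Borel. In
particular the kernel of $H^*_G \rightarrow H^*_T$ is the torsion ideal
$\Tors H^*_G$. The top Chern class of a representation $V$ is denoted
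$e(V)$, and $\Sigma_m$ is the symmetric group.

\subsection{Invariant polynomials} \label{s.inv}
Let $T \subset PGL_n$ be the diagonal torus. Then $A^*_T = H^*_T$ is
the subring of $\Z[x_1, \ldots, x_n]$ generated by the differences
$x_i - x_j$. Set
$$S = (H^*_T)^{\Sigma_n}.$$
Thus $S$ consists of the symmetric polynomials which are unchanged when
the same constant is added to all the variables. A polynomial of
degree $i$ has degree $i$ in the Chow ring and $2i$ in cohomology.

\begin{defn}
Let $n = pm$ with $p$ prime. Define
$\phi_p: S \rightarrow \F_p[y,t_1, \ldots, t_m]$ by substituting for
$x_1, \ldots, x_n$ the $n$ linear forms $t_j + ay$, where
$1 \leq j \leq m$ and $a \in \F_p$. Set $\fa_p = \ker \phi_p$.
\end{defn}
Note that $p \in \fa_p$.

\subsection{Elementary abelian subgroups} \label{s.elem}
Let $p$ be a prime and let $V = \C^p$. Let
$\Gamma = C_p \times \mu_p \subset PGL_p$, where $C_p$ permutes the
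coordinates cyclically and $\omega \in \mu_p$ acts by
$\mbox{diag}(1,\omega, \ldots, \omega^{p-1})$. The inverse image of
$\Gamma$ in $GL_p$ acts irreducibly on $V$, and $\End(V)$ is the direct
sum of the $p^2$ characters of $\Gamma$.

Let $\xi, \eta \in H^1(B\Gamma;\F_p)$ be generators coming from $C_p$
and $\mu_p$ respectively, and let $x, y$ be their Bocksteins. We
normalize $\eta$ so that $y$ is the first Chern class of the standard
character of $\mu_p$. Set
$$r = xy^p - x^py, \qquad q = (xy^{p^2} - x^{p^2}y)/r, \qquad
b = x\eta - y\xi .$$
The Dickson invariants $q$ and $r$ are algebraically independent
polynomials of degrees $p^2-p$ and $p+1$. We have $b^2 = 0$ if $p$ is
odd, and $b^2 = r$ if $p=2$. Define a ring $R_0$ and an ideal
$J_0 \subset R_0$ by
$$R_0 = \F_p[q,r] \oplus b\,\F_p[q,r], \qquad
J_0 = r\,\F_p[q,r] \oplus b\,\F_p[q,r].$$

For $m \geq 1$ let $V_1, \ldots, V_m$ be copies of $V$, and let
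$$L_m = (GL(V_1) \times \cdots \times GL(V_m))/\G_m \subset PGL_{pm},$$
the quotient being by the scalar matrices. Set
$E = \Gamma \times \mu_p^m$. There is a homomorphism
$$E \rightarrow L_m, \qquad (\gamma, \lambda_1, \ldots, \lambda_m)
\mapsto (\lambda_1\tilde{\gamma}, \ldots, \lambda_m\tilde{\gamma}),$$
where $\tilde{\gamma} \in GL_p$ is any lift of $\gamma$. Write
$\cH = H^*(BE;\F_p)$. Pullback to $E$ followed by reduction mod $p$
gives ring homomorphisms
$$\res: H^*_{L_m} \rightarrow \cH, \qquad
\res: H^*_{PGL_{pm}} \rightarrow \cH .$$

Let $t_j \in \cH$ be the first Chern class of the character
$\lambda_j$. Then $\cH$ is a free module over
$\F_p[x,y,t_1, \ldots, t_m]$. The group $\Sigma_m$ acts on $E$ and on
$\cH$ by permuting the factors of $\mu_p^m$. Set
$$D(t) = \prod_{a,a' \in \F_p}(t + ax + a'y), \qquad z_j = D(t_j).$$
The roots of $D$ form an additive group, so $D$ is an additive
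polynomial. Since $D$ is monic, the $z_j$ are algebraically independent
over $H^*(B\Gamma;\F_p)$. Now $\Hom(V_i,V_j)$ is a representation of
$L_m$, and its pullback to $E$ is
$\End(V) \otimes \lambda_j\lambda_i^{-1}$. Hence
\begin{equation} \label{e.euler}
\res e(\Hom(V_i,V_j)) = D(t_j - t_i) = z_j - z_i .
\end{equation}

Suppose that $p \nmid m$, and let $\bar{z} = (z_1 + \cdots + z_m)/m$.
For $2 \leq i \leq m$ let $u_i$ be the $i$-th elementary symmetric
function of $z_1 - \bar{z}, \ldots, z_m - \bar{z}$. It is a polynomial
of degree $ip^2$. Set
$$R = R_0[u_2, \ldots, u_m], \qquad J = J_0[u_2, \ldots, u_m], \qquad
B = \F_p[q,u_2, \ldots, u_m],$$
so that $R = B \oplus J$. Finally, let $E' = \mu_p \times \mu_p^m
\subset E$. This subgroup maps into the diagonal torus.

\begin{lemma} \label{l.inv}
Assume that $p \nmid m$.

(a) The $u_i$ are algebraically independent over $R_0$. The
$\Sigma_m$-invariants of $R_0[z_2 - z_1, \ldots, z_m - z_1]$ and of
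$J_0[z_2 - z_1, \ldots, z_m - z_1]$ are $R$ and $J$ respectively.

(b) The restriction $R \rightarrow H^*(BE';\F_p)$ is zero on $J$ and
injective on $B$.
\end{lemma}
Proof. Let $P = \F_p[z_2 - z_1, \ldots, z_m - z_1]$. Then
$\F_p[z_1, \ldots, z_m] = P[\bar{z}]$ and $\bar{z}$ is invariant. The
retraction $z_j \mapsto z_j - \bar{z}$ therefore identifies
$P^{\Sigma_m}$ with the ring of symmetric polynomials modulo
$\bar{z}$. Thus $P^{\Sigma_m}$ is the polynomial ring on
$u_2, \ldots, u_m$. Since $\Sigma_m$ acts trivially on $R_0$, this
proves (a).

Restriction to $E'$ kills $\xi$ and $x$, hence $r$ and $b$. It sends
$q$ to $y^{p^2-p}$ and $z_j$ to $(t_j^p - y^{p-1}t_j)^p$. These $m+1$
polynomials are algebraically independent, which proves (b). \qedbox

\subsection{The prime case}
We will use the following known result.

\begin{prop} \label{p.prime}
Let $p$ be a prime and let $T \subset PGL_p$ be the diagonal torus.

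(a) The cycle map $A^*_{PGL_p} \rightarrow H^{even}_{PGL_p}$ is an
isomorphism.

(b) The restriction $H^*_{PGL_p} \rightarrow (H^*_T)^{\Sigma_p}$ is
surjective.

(c) The map $H^*_{PGL_p} \rightarrow H^*(B\Gamma;\F_p)$ has image $R_0$,
and takes $\Tors H^*_{PGL_p}$ isomorphically onto $J_0$.
\end{prop}
For odd $p$ this is contained in the main results of \cite{Vi}. There
(c) appears in the following form: the cohomology injects into
$H^*_T \times H^*_\Gamma$, its image in $H^*_\Gamma$ is generated by
$q$, $r$ and $b$, and the last two classes are restrictions of torsion
classes. Reduction mod $p$ is injective on $H^i_\Gamma$ for $i>0$, and
torsion classes vanish on $\mu_p \subset T$, so this gives (c).

For $p=2$ we have $PGL_2 = SO_3$. Then
$A^*_{SO_3} = \Z[c_2,c_3]/(2c_3)$ by \cite{Pa}, and
$H^*_{SO_3} = \Z[p_1,W_3]/(2W_3)$ by \cite{Br}. The cycle map sends
$c_2$ to $-p_1$ and $c_3$ to $W_3^2$, while $p_1$ and $W_3$ restrict to
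$q$ and $b$.

\section{Examples}
Before turning to the general statements, we illustrate Theorems
\ref{t.chow}--\ref{t.poly} in two cases.

\subsection{Prime degree}
If $n=p$, then $\phi_p$ is restriction to $\mu_p \subset T$, its image
is $\F_p[y^{p^2-p}]$, and we recover Vistoli's presentation. For $p=2$
we have $S = \Z[(x_1-x_2)^2]$ and $\fa_2 = (2)$, which gives the Chow
ring of $BSO_3$ above.

\subsection{The group $PGL_6$}
Let $n=6$, and let $c_i$ be the elementary symmetric polynomials in
$x_1, \ldots, x_6$. In degrees 2 and 3 the group $S$ is generated by
$$\gamma_2 = 12c_2 - 5c_1^2, \qquad
\gamma_3 = 27c_3 - 18c_1c_2 + 5c_1^3 .$$
The substitution defining $\phi_2$ sends $c_1$ to $y$ and $c_3$ to
$y^3$, while the one defining $\phi_3$ sends $c_1$ to $0$. Hence
$$\gamma_2\rho_2 \neq 0, \qquad
\gamma_3\rho_2 = \gamma_2\rho_3 = \gamma_3\rho_3 = 0 .$$
The 2-torsion and the 3-torsion of $A^*_{PGL_6}$ have Poincar\'e series
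$$\frac{t^3}{(1-t^2)(1-t^3)(1-t^8)(1-t^{12})}
\qquad \mbox{and} \qquad
\frac{t^4}{(1-t^4)(1-t^6)(1-t^{18})}.$$
The first Chow groups are as follows.
$$\begin{array}{c|cccccccc}
i & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 \\ \hline
\mbox{rank} & 0 & 1 & 1 & 2 & 2 & 4 & 3 & 6 \\
\mbox{torsion} & 0 & 0 & \Z/2 & \Z/3 & \Z/2 & \Z/2 & \Z/2 & \Z/6
\end{array}$$

\section{Characteristic classes for $PGL_n$}
\subsection{The Chow ring and the cohomology ring}
Let $G = PGL_n$. Let $\Pi$ be the set of primes which divide $n$
exactly once, and let $N$ be the product of the primes whose square
divides $n$. If $n$ is squarefree then $N=1$, and the next two theorems
hold with integer coefficients.

\begin{thm} \label{t.chow}
After inverting $N$, the cycle map $A^*_G \rightarrow H^{even}_G$ is an
isomorphism, and there is an isomorphism of graded rings
$$A^*_G \simeq S[\rho_p : p \in \Pi]\,/\,(\fa_p\rho_p : p \in \Pi),
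\qquad \deg \rho_p = p+1 .$$
Restriction to $T$ is the identity on $S$ and kills each $\rho_p$.
\end{thm}

\begin{thm} \label{t.coh}
After inverting $N$, the ring $H^*_G$ is obtained from $A^*_G$ by
adjoining a class $\beta_p \in H^3_G$ for each $p \in \Pi$, with the
relations
$$\fa_p\beta_p = 0, \qquad \beta_p^2 = 0 \;\mbox{ if $p$ is odd},
\qquad \beta_2^2 = \rho_2 .$$
\end{thm}

\begin{thm} \label{t.poly}
Let $p \in \Pi$ and $m = n/p$. Then $S/\fa_p$ is a polynomial ring over
$\F_p$ with one generator in degree $p^2-p$ and one in degree $ip^2$ for
each $2 \leq i \leq m$.
\end{thm}

\begin{cor}
Let $p \in \Pi$ and $m = n/p$. The $p$-primary torsion of $A^*_G$ and of
$H^*_G$ is killed by $p$. If
$$P(t) = \frac{1}{(1-t^{p+1})(1-t^{p^2-p})\prod_{i=2}^m(1-t^{ip^2})},$$
then the coefficient of $t^k$ in $P(t)$ is the dimension of the
$p$-torsion of $A^{k+p+1}_G$, and also of the $p$-torsion of
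$H^{2k+3}_G$. \qedbox
\end{cor}

\begin{cor} \label{c.adams}
If $p \in \Pi$, then a class in $H^*(BG;\F_p)$ which vanishes on every
elementary abelian $p$-subgroup of $G$ is zero.
\end{cor}

{\bf Remarks.} (1) The rank of $A^i_G$ is the number of partitions of
$i$ into parts between $2$ and $n$. Thus for squarefree $n$ every Chow
group and every cohomology group is given by a generating function. As
in \cite{Vi}, the multiplication is described in terms of that of $S$.
We do not give generators for the ring of invariants $S$ itself.

(2) Adams conjectured that the conclusion of Corollary \ref{c.adams}
holds for all compact connected Lie groups and all odd primes.
Vavpeti\v{c} and Viruel (\cite{VV}) proved this for $PU(p)$. Fan
(\cite{F2}) showed that it fails for $PU(9)$ at the prime 3, so some
hypothesis on $n$ is necessary.

\subsection{Preliminaries}
The theorems rest on two results. The first computes the cohomology of
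the Levi subgroup $L_m$, and holds for all $m$. The second compares
$L_m$ with $PGL_{pm}$.

Fix a prime $p$. For $2 \leq j \leq m$ set
$$\zeta_j = e(\Hom(V_1,V_j)) \in A^{p^2}_{L_m},$$
and use the same symbol for its cohomology class. The projection to
$L_1 = PGL(V_1)$ makes $H^*_{L_m}$ an algebra over $H^*_{PGL_p}$.

\begin{prop} \label{p.levi}
Let $L = L_m$ and let $T \subset L$ be the diagonal torus.

(a) The cycle map $A^*_L \rightarrow H^{even}_L$ is an isomorphism.

(b) If $h \in H^*_L$ and $h|_T$ is divisible by $p$, then
$h \in pH^*_L + \Tors H^*_L$.

(c) The image of $\res: H^*_L \rightarrow \cH$ is
$R_0[z_2 - z_1, \ldots, z_m - z_1]$, and $\res$ takes $\Tors H^*_L$
isomorphically onto $J_0[z_2 - z_1, \ldots, z_m - z_1]$.
\end{prop}
Proof. We use induction on $m$. For $m=1$, parts (a) and (c) are
Proposition \ref{p.prime}. For (b), if $h|_T = pf$ then $f$ is
invariant, so $f = h'|_T$ for some $h'$, and $h - ph'$ is torsion.

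Assume that $m \geq 2$. Write $L' = L_{m-1}$ and $\zeta = \zeta_m$.
Forgetting the last block gives a homomorphism $L \rightarrow L'$. It
has a section $s$, obtained by setting the last block equal to the
first. We may therefore regard $H^*_{L'}$ as a subring of $H^*_L$.

\paragraph{The stratification}
Let $X = \Hom(V_1,V_m) - \{0\}$. The orbits of $L$ on $X$ are the sets
$X_k$ of maps of rank $k$, for $1 \leq k \leq p$. As base point of $X_k$
take the diagonal matrix with $k$ ones followed by zeros. It determines
decompositions
$$V_1 = \C^k \oplus V', \qquad V_m = \C^k \oplus V''$$
into coordinate subspaces. Its stabilizer is the semidirect product of a
unipotent group and
$$M_k = (GL_k \times GL(V') \times GL(V'') \times GL_p^{m-2})/\G_m .$$
The normal space to $X_k$ is $\Hom(V',V'')$. For $k=p$ the stabilizer is
$s(L')$. For $k<p$ the block sizes $k$ and $p-k$ are relatively prime,
so Lemma \ref{l.coprime} applies to $M_k$.

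Let $Z_k = X_1 \cup \cdots \cup X_k$, a closed subset of $X$, and let
$K_k = H^*_{L,Z_k}(X)$, with $K_0 = 0$. Write $Z = Z_{p-1}$ and
$K = K_{p-1}$. For $k<p$ the ring $H^*_L(X_k) = H^*_{M_k}$ is free
abelian and lies in even degrees. By induction on $k$, the long exact
sequence with supports and the Thom isomorphism give short exact
sequences (we suppress the shifts in degree)
\begin{equation} \label{e.strata}
0 \rightarrow K_{k-1} \rightarrow K_k \rightarrow H^*_{M_k}
\rightarrow 0 \qquad (1 \leq k < p).
\end{equation}
In particular $K$ is free abelian and lies in even degrees.

The composite $H^*_L \rightarrow H^*_L(X) \rightarrow H^*_L(X_p) =
H^*_{L'}$ is $s^*$, which is the identity on the subring $H^*_{L'}$.
Restriction to the open orbit is therefore split surjective, and we get
a split exact sequence
\begin{equation} \label{e.open}
0 \rightarrow K \rightarrow H^*_L(X) \rightarrow H^*_{L'} \rightarrow 0 .
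\end{equation}

Let $I \subset H^*_L$ be the image of the pushforward
$H^*_L(\P(V_1)) \rightarrow H^*_L$. It is an ideal, by the projection
formula.

\medskip
Claim: The image of $I$ in $H^*_L(X)$ contains $K$.
\medskip

Proof of Claim: By (\ref{e.strata}) and Lemmas \ref{l.coprime} and
\ref{l.compare}, the cycle map $A^L_*(Z) \rightarrow K$ is an
isomorphism. For $k<p$, the pushforward
$A^L_*(X_k \times \P(V_1)) \rightarrow A^L_*(X_k)$ is the map
$A^*_{M_k}(\P(V_1)) \rightarrow A^*_{M_k}$, which is surjective by Lemma
\ref{l.coprime}(c). By excision and induction on $k$, the pushforward
$A^L_*(Z \times \P(V_1)) \rightarrow A^L_*(Z)$ is surjective. Thus every
element of $K$ is the cycle class of the pushforward of an element of
$A^*_L(X \times \P(V_1))$. Such an element extends to
$A^*_L(\Hom(V_1,V_m) \times \P(V_1)) = A^*_L(\P(V_1))$, and the claim
follows.

\medskip
By the claim and (\ref{e.open}), the map $H^*_L \rightarrow H^*_L(X)$ is
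surjective. Hence the Gysin sequence of $\Hom(V_1,V_m)$ is short exact:
\begin{equation} \label{e.gysin}
0 \rightarrow H^*_L \stackrel{\zeta}\longrightarrow H^*_L
\rightarrow H^*_L(X) \rightarrow 0 .
\end{equation}
As $K$ is free, we can choose a graded subgroup $\tilde{K} \subset I$
which maps isomorphically onto $K$. Then
\begin{equation} \label{e.decomp}
H^*_L = H^*_{L'} \oplus \tilde{K} \oplus \zeta H^*_L
= \bigoplus_{i \geq 0} \zeta^i\,(H^*_{L'} \oplus \tilde{K}),
\end{equation}
and multiplication by $\zeta$ is injective.

\paragraph{Proof of (a)}
Compare (\ref{e.open}) with the excision sequence for $Z \subset X$.
The cycle map is an isomorphism for $Z$, and by induction it is an
isomorphism onto the even cohomology for $L'$. By Lemma
\ref{l.compare}, $A^*_L(X) \simeq H^{even}_L(X)$. Now compare
(\ref{e.gysin}) with the excision sequence
$$A^{i-p^2}_L \stackrel{\zeta}\longrightarrow A^i_L
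\rightarrow A^i_L(X) \rightarrow 0 .$$
The same lemma and induction on $i$ show that $A^i_L \simeq H^{2i}_L$.

\paragraph{Proof of (b)}
We may assume that $h$ is homogeneous, and we use a second induction on
its degree. We are free to change $h$ by an element of
$pH^*_L + \Tors H^*_L$. Write $h = a + \kappa + \zeta h'$ as in
(\ref{e.decomp}).

We have $s^*h = a$, and $s$ maps the diagonal torus of $L'$ into $T$.
Hence the restriction of $a$ to that torus is divisible by $p$. By
induction on $m$ we may assume that $a=0$.

Identify $\tilde{K}$ with $K$, and let $k$ be minimal such that
$\kappa \in K_k + pK$. We may assume that $\kappa \in K_k$. Suppose that
$k \geq 1$. By (\ref{e.strata}) and the minimality of $k$, the image
$\kappa_k \in H^*_{M_k}$ of $\kappa$ is not divisible by $p$. Since
$\zeta$ vanishes on $X$, the self-intersection formula gives
$$h|_{M_k} = \kappa_k \cdot e(\Hom(V',V'')).$$
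Let $T_k \subset T$ be the diagonal torus of $M_k$. Both factors on the
right have nonzero image in the integral domain $H^*_{T_k}/p$. For the
first this is Lemma \ref{l.coprime}(b). For the second, the weights of
$\Hom(V',V'')$ are differences of distinct coordinate characters, so
none of them is divisible by $p$. This contradicts the hypothesis on
$h|_T$. Thus $k=0$ and $\kappa = 0$.

We are left with $h = \zeta h'$. The image of $\zeta$ in $H^*_T/p$ is
again a product of nonzero linear forms. Hence $h'|_T$ is divisible by
$p$, and we conclude by induction on the degree.

\paragraph{Proof of (c)}
Since $\tilde{K}$ is torsion-free, (\ref{e.decomp}) shows that
$\Tors H^*_L = \bigoplus_i \zeta^i \Tors H^*_{L'}$. Pushforward commutes
with base change, so the ideal $I$ for $L'$ is contained in the ideal
$I$ for $L$. Applying (\ref{e.decomp}) to $L_m, L_{m-1}, \ldots, L_2$ we
obtain
$$H^*_L = H^*_{PGL_p}[\zeta_2, \ldots, \zeta_m] + I, \qquad
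\Tors H^*_L = \bigoplus_{i_2, \ldots, i_m \geq 0}
\zeta_2^{i_2} \cdots \zeta_m^{i_m} \Tors H^*_{PGL_p}.$$
The group $E$ has no fixed point on $\P(V_1)$, so $\res I = 0$ by Lemma
\ref{l.local}. By (\ref{e.euler}), $\res \zeta_j = z_j - z_1$, and these
elements are algebraically independent over $R_0$. Part (c) now follows
from Proposition \ref{p.prime}(c). \qedbox

\medskip

Now let $n = pm$, $G = PGL_n$ and $L = L_m$. Let $Q \subset G$ be the
stabilizer of the flag
$V_1 \subset V_1 \oplus V_2 \subset \cdots \subset \C^n$, and let
$\pi$ be the map from $G/Q$ to a point. Then $H^*_G(G/Q) = H^*_L$, and
$\pi^*$ is restriction from $G$ to $L$. The class
$$\theta = \zeta_2\,\zeta_3^2 \cdots \zeta_m^{m-1} \in A^*_L$$
has degree $p^2 \binom{m}{2} = \dim G/Q$. The formula
$$\tau(h) = \pi_*(\theta h)$$
therefore defines degree-preserving maps $A^*_L \rightarrow A^*_G$ and
$H^*_L \rightarrow H^*_G$, compatible with the cycle map. By the
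projection formula, $\tau \circ \pi^*$ is multiplication by the integer
$\delta = \tau(1)$. This way of splitting a restriction map is familiar
from the theory of the torsion index (\cite{To2}).

\begin{lemma} \label{l.transfer}
If $h \in H^*_L$ and $\res h$ is $\Sigma_m$-invariant, then
$\res \tau(h) = m \cdot \res h$. In particular $\delta \equiv m \pmod p$.
\end{lemma}
Proof. Let $\tilde{\Gamma}$ be the inverse image of $\Gamma$ in $GL_p$.
The summands $V_1, \ldots, V_m$ of $\C^n$ are pairwise non-isomorphic
irreducible representations of $\tilde{\Gamma} \times \mu_p^m$. Every
invariant subspace is thus a sum of some of the $V_j$. It follows that
the fixed points of $E$ on $G/Q$ are the points $wQ$, where
$w \in \Sigma_m$ is viewed as a block permutation matrix.

A class $h \in H^*_L = H^*_G(G/Q)$ restricts at $wQ$ to $w(\res h)$. The
tangent bundle of $G/Q$ has top Chern class
$\prod_{i<j} e(\Hom(V_i,V_j))$. By (\ref{e.euler}) and Lemma
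\ref{l.local},
$$\res \tau(h) = \sum_{w \in \Sigma_m} w\left( \res h \cdot
\frac{\prod_{j \geq 2}(z_j - z_1)^{j-1}}{\prod_{i<j}(z_j - z_i)}\right).$$
If $\res h$ is invariant it can be taken outside the sum, and what
remains equals $m$ by Lemma \ref{l.vdm}. \qedbox

\subsection{Proof of Theorems \ref{t.chow}, \ref{t.coh} and \ref{t.poly}}
We first work one prime at a time.

\begin{prop} \label{p.away}
Let $\ell$ be a prime not dividing $n$. After localizing at $\ell$, the
maps $A^*_G \rightarrow H^*_G \rightarrow S$ are isomorphisms.
\end{prop}
Proof. Define $\tau$ as above, using the variety of complete flags and
the class $\prod_{j \geq 2}(x_j - x_1)^{j-1} \in A^*_T$. By the
localization formula for $T$ (\cite{AB}) and Lemma \ref{l.vdm},
$\tau(1) = n$. Hence, after localizing at $\ell$, the groups $A^*_G$ and
$H^*_G$ are compatibly direct summands of $A^*_T = H^*_T$. Thus the cycle
map is an isomorphism. Moreover $H^*_G$ is a direct summand of $H^*_T$
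which is contained in $S$ and has the same rank in each degree, so it
equals $S$. \qedbox

\begin{prop} \label{p.atp}
Let $p \in \Pi$. After localizing at $p$ the following hold.

(a) The cycle map $A^*_G \rightarrow H^{even}_G$ is an isomorphism.

(b) The restriction $H^*_G \rightarrow S$ is surjective.

(c) The image of $\res: H^*_G \rightarrow \cH$ is $R$, and $\res$ takes
$\Tors H^*_G$ isomorphically onto $J$.
\end{prop}
Proof. By Lemma \ref{l.transfer} the integer $\delta$ is a unit, so
$\delta^{-1}\tau$ is a left inverse of $\pi^*$. The cycle map for $G$ is
thus a retract of the cycle map for $L$, and (a) follows from
Proposition \ref{p.levi}(a).

For (b), let $f \in S$ be homogeneous. By Borel's theorem $p^kf = h|_T$
for some $k \geq 0$ and some $h \in H^*_G$. If $k>0$, then Proposition
\ref{p.levi}(b) gives $h' \in H^*_L$ such that $\pi^*h - ph'$ is torsion.
Applying $\tau$ we see that $\delta h - p\tau(h')$ is torsion, so
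$p^{k-1}f = \delta^{-1}\tau(h')|_T$. Repeating this we reach $k=0$.

For (c), the action of $\Sigma_m$ on $E$ is compatible with conjugation
by block permutation matrices in $G$. Hence the image of $\res$ consists
of $\Sigma_m$-invariants. By Proposition \ref{p.levi}(c) and Lemma
\ref{l.inv}(a), $\res$ maps $H^*_G$ into $R$ and $\Tors H^*_G$ into $J$.
It is injective on torsion because $\pi^*$ is injective. Conversely,
any element of $R$ has the form $\res h$ with $h \in H^*_L$, and if it
lies in $J$ we can choose $h$ to be torsion. By Lemma \ref{l.transfer}
it is then the image of $m^{-1}\tau(h)$. \qedbox

\paragraph{Proof of Theorem \ref{t.poly}}
The homomorphism $E' \rightarrow T$ lifts to the diagonal torus of
$GL_n$, with weights $t_j + ay$. Therefore
\begin{equation} \label{e.square}
\phi_p(h|_T) = (\res h)|_{E'} \qquad \mbox{for all } h \in H^*_G .
\end{equation}
By Proposition \ref{p.atp}(b) and (c), it follows that $\phi_p(S)$ is
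the image of $R$ in $H^*(BE';\F_p)$. Lemma \ref{l.inv}(b) identifies this
image with $B = \F_p[q,u_2, \ldots, u_m]$. \qedbox

\paragraph{Proof of Theorems \ref{t.chow} and \ref{t.coh}}
Invert $N$ throughout. Propositions \ref{p.away} and \ref{p.atp} cover
all the remaining primes. They show that the cycle map is an isomorphism
onto $H^{even}_G$, that $H^*_G \rightarrow S$ is surjective, and that
torsion occurs only at the primes in $\Pi$.

For $p \in \Pi$, denote by $\res_p$, $R_p$, $J_p$ and $B_p$ the objects
of Section \ref{s.elem}. The preceding proof gives a surjective ring
homomorphism $\psi_p: S \rightarrow B_p$ with kernel $\fa_p$. By
(\ref{e.square}), $\res_p h \equiv \psi_p(h|_T)$ modulo $J_p$. Hence
$h \mapsto (h|_T, (\res_p h)_p)$ is a ring homomorphism
$$\Phi: H^*_G \rightarrow \Big\{ (f,(g_p)) \in S \times
\prod_{p \in \Pi} R_p \; : \; g_p \equiv \psi_p(f) \bmod J_p
\mbox{ for all } p \Big\}.$$
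Both sides surject onto $S$. On the left the kernel is $\Tors H^*_G$, and
on the right it is $\prod_p J_p$. The $p$-primary torsion is killed by
$\res_{p'}$ for $p' \neq p$, and $\res_p$ maps it isomorphically onto
$J_p$ by Proposition \ref{p.atp}(c). Thus $\Phi$ is an isomorphism.

The map $f \mapsto (f,(\psi_p(f))_p)$ now embeds $S$ as a graded subring
of $H^*_G$, and
$$H^*_G = S \oplus \bigoplus_{p \in \Pi} J_p ,$$
where $S$ acts on the ideal $J_p$ through $\psi_p$. Let $\rho_p$ and
$\beta_p$ be the classes corresponding to $r, b \in J_p$. They satisfy
the relations listed in the theorems. Moreover $J_p$ is a free module
over $B_p = S/\fa_p$, with basis
$$\rho_p^i \;\; (i \geq 1), \qquad \rho_p^i\beta_p \;\; (i \geq 0).$$

Since $p \in \fa_p$, the listed relations force the product of two
generators attached to different primes to vanish. The ring which they
define is therefore spanned by $S$ and by the $S/\fa_p$-multiples of the
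monomials just displayed. It follows that this ring maps isomorphically
onto $H^*_G$. Omitting the $\beta_p$, the same argument gives the
presentation of $H^{even}_G \simeq A^*_G$. \qedbox

\paragraph{Proof of Corollary \ref{c.adams}}
Localize at $p$, and let $\bar{h} \in H^i(BG;\F_p)$ vanish on all
elementary abelian $p$-subgroups. Its pullback to $E$ is zero. So is its
restriction to $T$, because $H^*_T/p$ injects into the mod $p$ cohomology
of the $p$-torsion subgroup of $T$.

The integral Bockstein of $\bar{h}$ is a torsion class in the kernel of
$\res$, so it vanishes by Proposition \ref{p.atp}(c). Thus $\bar{h}$ is
the reduction of a class $h \in H^i_G$, and $h|_T = pf$ with $f \in S$.
By Proposition \ref{p.atp}(b), $f = h'|_T$ for some $h'$. Then $h - ph'$
is again a torsion class in the kernel of $\res$. Hence $h = ph'$ and
$\bar{h} = 0$. \qedbox

\section{Some technical facts}
This section contains the standard lemmas used above.

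\subsection{Blocks of relatively prime sizes}
\begin{lemma} \label{l.coprime}
Let $\tilde{M} = GL_{n_1} \times \cdots \times GL_{n_s}$, where
$\gcd(n_1, \ldots, n_s) = 1$. Let $M$ be its quotient by the scalar
matrices, and let $T_M$ be the diagonal torus of $M$.

(a) The cycle map $A^*_M \rightarrow H^*_M$ is an isomorphism, and both
groups are free abelian.

(b) For every prime $p$, the map $H^*_M/p \rightarrow H^*_{T_M}/p$ is
injective.

(c) Let $W \neq 0$ be a representation of $\tilde{M}$ on which the
scalars act with weight one. Then the pushforward
$A^*_M(\P(W)) \rightarrow A^*_M$ is surjective.
\end{lemma}
Proof. A suitable product of powers of the determinants is a character
$\chi$ of $\tilde{M}$ having weight one on the scalars. Its kernel maps
isomorphically to $M$, so $\tilde{M} \rightarrow M$ has a section. Thus
$A^*_M$ and $H^*_M$ are compatibly direct summands of
$A^*_{\tilde{M}} = H^*_{\tilde{M}}$, which is the polynomial ring on the
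Chern classes. This proves (a).

The ring $H^*_{\tilde{M}}/p$ injects into the mod $p$ cohomology of the
diagonal torus of $\tilde{M}$. Hence so does $H^*_M/p$, and this
injection factors through $H^*_{T_M}/p$, proving (b). For (c),
$W \otimes \chi^{-1}$ is a representation of $M$ with projectivization
$\P(W)$, and pushforward from the projectivization of a vector bundle is
surjective. \qedbox

\subsection{Comparison of exact sequences}
\begin{lemma} \label{l.compare}
Suppose given a commutative diagram of abelian groups with exact rows
$$\begin{array}{ccccccccc}
 & & A' & \rightarrow & A & \rightarrow & A'' & \rightarrow & 0 \\
 & & \downarrow & & \downarrow & & \downarrow & & \\
0 & \rightarrow & H' & \rightarrow & H & \rightarrow & H'' &
\rightarrow & 0 .
\end{array}$$
If the outer vertical maps are isomorphisms, then so is the middle one.
\end{lemma}
Proof. The composite $A' \rightarrow H$ is injective, so
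$A' \rightarrow A$ is injective and the five lemma applies. \qedbox

\subsection{Localization}
Let $E$ and $\cH$ be as in Section \ref{s.elem}. Let $\cH_{loc}$ be
obtained from $\cH$ by inverting the nonzero linear forms in
$x, y, t_1, \ldots, t_m$. Since $\cH$ is free over the polynomial ring
on these classes, it is a subring of $\cH_{loc}$.

\begin{lemma} \label{l.local}
Suppose that $E$ acts on a smooth projective variety $Y$ with finitely
many fixed points, and let $\pi$ be the map from $Y$ to a point. For
$h \in H^*_E(Y;\F_p)$ we have
$$\pi_*h = \sum_{v \in Y^E} \frac{h|_v}{e(T_vY)} \qquad
\mbox{in } \cH_{loc}.$$
In particular, $\pi_* = 0$ if there are no fixed points.
\end{lemma}
Proof. By the localization theorem for elementary abelian $p$-groups
(\cite[Section 4]{Qu}), restriction to $Y^E$ becomes an isomorphism after
tensoring with $\cH_{loc}$. The representation $T_vY$ has no trivial
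summand, so $e(T_vY)$ is invertible in $\cH_{loc}$. Let $i_v$ be the
inclusion of $v$. The classes $h$ and $\sum_v i_{v*}(h|_v/e(T_vY))$ have
the same restriction to $Y^E$, so they agree after localization. Now
apply $\pi_*$. \qedbox

\begin{lemma} \label{l.vdm}
If $z_1, \ldots, z_m$ are indeterminates over any field, then
$$\sum_{w \in \Sigma_m} w\left(
\frac{\prod_{j \geq 2}(z_j - z_1)^{j-1}}{\prod_{i<j}(z_j - z_i)}\right)
= m .$$
\end{lemma}
Proof. Put $v_j = z_j - z_1$. The fraction equals
$\prod_{j \geq 2} v_j^{j-2}/\prod_{2 \leq i<j}(v_j - v_i)$. By the
formula for the Vandermonde determinant, its sum over the permutations
which fix $1$ is equal to $1$. These permutations form a subgroup of
index $m$, and each coset contributes $1$. \qedbox

\end{document}
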